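# Which genera attain the Hurwitz bound for harmonic actions on graphs?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corry proved that the largest order $M(g)$ of a group acting harmonically on a graph of genus $g\ge2$ is either $4(g-1)$ or $6(g-1)$. We determine $M(g)$ for every even $g$, and for all odd $g\le X$ outside a specified set of size $O(\sqrt X)$. We deduce that the number of $g\le X$ with $M(g)=6(g-1)$ is asymptotic to $cX/\sqrt{\log X}$, where $0.74<c<0.75$. The main step is to find the orders of the derived subgroups of all finite quotients of the modular group.

## 1. Introduction

Graphs are finite, connected and loopless, and may have multiple edges. The genus of a graph is $|E|-|V|+1$. A group of automorphisms acts *harmonically* if no nontrivial element fixes a directed edge and every vertex has a neighbour outside its orbit [C1, Proposition 2.5]. Let $M(g)$ be the largest order of a group acting harmonically on a graph of genus $g\ge 2$.

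### Previous results

Corry [C1] proved that $M(g)\in\{4(g-1),6(g-1)\}$ and that both values occur infinitely often. He remarked that it seems difficult to determine $M(g)$ precisely. The problem is to describe the set
$$\mathcal S=\{n\ge1: M(n+1)=6n\}.$$
In [C2] he showed that $n\in\mathcal S$ if and only if the modular group
$$\Gamma=\langle x,y\mid x^2=y^3=1\rangle$$
has a quotient of order $6n$. (The condition on neighbours is omitted in [C2]. This does not change $M$: attach at every vertex one pendant edge for each group element, and let the group act diagonally.)

Results on $\Gamma$ therefore apply. Write $\mathcal A(X)$ for the number of elements of a set $\mathcal A$ that are at most $X$.

* Newman's description of the normal subgroups of genus one [N1] shows that $\mathcal S$ contains all positive integers $a^2+ab+b^2$.
* Orders of special shapes, such as $kp$ with $k$ fixed and $p$ a large prime, have been studied in [N2] and, through symmetric cubic graphs, in [CLP].
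* A theorem of Conder, Verret and Young [CVY, Theorem A] implies that $\mathcal S$ has density zero. They ask which growth types are possible for the set of orders of finite quotients of a finitely generated group.

Thus the best general bounds I know of are
$$X/\sqrt{\log X}\ll \mathcal S(X)=o(X).$$
The corresponding counting problem for Riemann surfaces was studied by Larsen [La].

### New results

Call a prime *inert* if it is $\equiv2\pmod 3$, and *split* if it is $\equiv1\pmod3$. In particular, $2$ is inert. A prime $p$ *exactly divides* $n$ if $p\mid n$ and $p^2\nmid n$. A positive integer is *powerful* if no prime exactly divides it. Put
$$\mathcal P=\{n\ge1:\text{no inert prime exactly divides }n\}.$$

**Theorem A.** *If $g-1\in\mathcal P$, then $M(g)=6(g-1)$. For every even $g\ge2$,*
$$M(g)=\begin{cases}4(g-1)&\text{if some prime }\ell\equiv2\pmod 3\text{ exactly divides }g-1,\\ 6(g-1)&\text{otherwise.}\end{cases}$$

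For odd $g$, simple groups enter. Throughout, "simple" means finite nonabelian simple, and $\operatorname{Mult}(T)$ is the Schur multiplier of $T$. Call a simple group $T$ *excluded* if either

* $T=\mathrm{Sz}(2^f)$ with $3\nmid f$, or
* $T=\mathrm P\Omega^\pm_{2k}(q)$ with $k\ge5$, and no group between $T$ and $\operatorname{Aut}T$ is a quotient of $\Gamma$.

There are at most finitely many groups of the second kind [LS], and I know of none. Their orders are divisible by $q^{20}$, so this clause is irrelevant unless $g-1$ is divisible by the twentieth power of a prime.

Let $\mathcal Q$ be the set of numbers $e|T|$, where $T$ is simple and not excluded, $e$ divides $|\operatorname{Mult}(T)|$, and $(T,e)\neq(\mathrm{Sz}(8),2)$. Define two multiplicative monoids:

* $\mathcal R$ is generated by $\mathcal P$ and $\mathcal Q$;
* $\mathcal B$ is generated by $3$, the powerful numbers and $\mathcal Q$.

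**Theorem B.**

1. *The set of orders $|G'|$, as $G$ ranges over the finite quotients of $\Gamma$, is exactly $\mathcal R$.*
2. *Let $n=g-1$. If $n\in\mathcal R$, then $M(g)=6n$. If $n\notin\mathcal R$, then $M(g)=4n$, except possibly when $n$ is even and one of $2n,3n,6n$ lies in $\mathcal B$. Only $O(\sqrt X)$ integers $n\le X$ satisfy this last condition.*
3. *The exponent $1/2$ is best possible: $(\mathcal S\setminus\mathcal R)(X)\gg\sqrt X/\log X$.*

Put
$$\kappa=12^{-1/4}\prod_{\ell\text{ inert}}\frac{1+\ell^{-3}}{\sqrt{1-\ell^{-2}}}=0.7253\ldots$$

**Theorem C.**

1. *There are constants $c_0,c_1,\dots$, with $0.74<c_0<0.75$, such that for every $J\ge0$,*
$$\#\{g\le X:M(g)=6(g-1)\}=\frac X{\sqrt{\log X}}\Bigl(\sum_{i=0}^J\frac{c_i}{(\log X)^i}+O_J\bigl((\log X)^{-J-1}\bigr)\Bigr).$$
2. *The number of these $g$ that are even is asymptotic to $\frac23\kappa X/\sqrt{\log X}$.*
3. *The number of these $g$ with $g\equiv3\pmod4$ is $\asymp X^{1/3}$.*

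The value of $M(g)$ is left undetermined on the thin set of odd genera described in Theorem B(2).

Theorem A uses the odd order theorem but not the classification of finite simple groups. Theorems B and C use the classification and the generation results quoted in Section 4. Orders, multipliers and automorphism groups of simple groups are taken from [At, GLS].

## 2. A multiplication lemma

Let $F=\Gamma'$. It has index $6$ and is free on $u=xy^{-1}xy$ and $v=xyxy^{-1}$. We have
$$u^x=u^{-1},\qquad v^x=v^{-1},\qquad u^y=u^{-1}v,\qquad v^y=u^{-1}.$$
Hence $F/F'\cong\mathbb Z[\omega]$, where $x$ acts as $-1$ and $y$ acts as a primitive cube root of unity $\omega$. The $\Gamma$-invariant subgroups of $F/F'$ are the ideals. The indices of the nonzero ideals are the positive integers in which every inert prime has even exponent.

Put
$$\mathcal D=\{|F:N| : N\trianglelefteq\Gamma,\ N\le F,\ |F:N|<\infty\}.$$
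Since $(\Gamma/K)'\cong F/(F\cap K)$, this is the set of orders of derived subgroups of finite quotients of $\Gamma$. Since $|\Gamma:N|=6|F:N|$, we have $\mathcal D\subseteq\mathcal S$.

The following lemma uses Macbeath's idea [Mac] of passing to characteristic subgroups. We apply it inside the Heisenberg quotient of $F$.

**Lemma 1.** *$\mathcal P\mathcal D\subseteq\mathcal D$. In particular, $\mathcal P\subseteq\mathcal D$.*

*Proof.* The monoid $\mathcal P$ is generated by $3$, the split primes, and the numbers $\ell^2,\ell^3$ with $\ell$ inert. Let $N\trianglelefteq\Gamma$ have finite index in $F$. For each generator $m$ we find a subgroup of index $m$ in $N$ that is normal in $\Gamma$.

Suppose $m$ is $3$, a split prime or $\ell^2$. Then $m$ is the norm of some $\alpha\in\mathbb Z[\omega]$. The image of $N$ in $F/F'$ is a nonzero ideal $I$, and we take the preimage of $\alpha I$ in $N$.

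Suppose $m=\ell^3$. Let $H$ be the image of $N$ in the integral Heisenberg group $F/[F',F]$. It suffices to find a characteristic subgroup of index $\ell^3$ in $H$. Choose $a,b\in H$ lifting a $\mathbb Z$-basis of $I$, and a generator $c$ of the infinite cyclic kernel of $H\to I$. Then, for some integer $k\neq0$,
$$H=\langle a,b,c\mid [a,b]=c^k,\ [a,c]=[b,c]=1\rangle .$$

The characteristic subgroup $H^\ell$ generated by all $\ell$th powers has index at most $\ell^3$. If $\ell\mid k$, then $H$ maps onto $C_\ell^3$. If $\ell\nmid k$ and $\ell$ is odd, then $H$ maps onto the nonabelian group of order $\ell^3$ and exponent $\ell$. In both cases $|H:H^\ell|=\ell^3$.

It remains to treat $\ell=2$ with $k$ odd. The epimorphisms $H\to Q_8$ are obtained precisely by sending $(a,b)$ to a generating pair and $c$ to $-1$. Since $\operatorname{Aut}Q_8$ is transitive on generating pairs, they all have the same kernel. This kernel is characteristic of index $8$. ∎

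## 3. The obstruction

**Lemma 2.** *Let $G$ be a finite group and $p$ a prime. Suppose $G$ has a chief factor $A/B$ which is a $p$-group, with $A\le G'$, and choose one with $|A|$ maximal. If $G'$ centralises $A/B$, then either*

*(a) $A=G'$, or*

*(b) there is a nonabelian chief factor $D/A$, with $D\le G'$, such that $D/B$ is perfect.*

*In case (b), $p$ divides $|\operatorname{Mult}(D/A)|$, and hence divides $|D/A|$.*

*Proof.* Suppose $A<G'$ and choose a chief factor $D/A$ with $D\le G'$. Then $A/B$ is central in $D/B$. There is no $C\trianglelefteq G$ with $D/B=A/B\times C/B$, because the chief factor $D/C$ would contradict the maximality of $|A|$.

If $D/A$ were abelian, its order would be prime to $p$ by maximality. The Hall $p'$-subgroup of the nilpotent group $D/B$ would then give such a $C$. So $D/A$ is nonabelian, hence perfect.

Put $C=D'B$. Then $CA=D$, and $C\cap A$ is $A$ or $B$. The second possibility has been ruled out, so $C=D$. Thus $D/B$ is a perfect central extension of $D/A$ by $A/B$, which also gives the last assertion. ∎

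**Proposition 3.** *Let $G$ be a finite quotient of $\Gamma$. Let $T_1,\dots,T_r$ be the nonabelian simple factors in a chief series of $G$ through $G'$. Then*
$$|G'|=m\prod_{i=1}^r e_i|T_i|,$$
*where $e_i|T_i|\in\mathcal Q$ and $m\in\mathcal P$. If $|G:G'|\ne6$, then no prime other than $3$ exactly divides $m$.*

*In particular $|G'|\in\mathcal R$, and $|G'|\in\mathcal B$ unless $|G:G'|=6$.*

*Proof.* Put $m_0=|G'|/\prod|T_i|$, and let $p\neq3$ exactly divide $m_0$. The chief factors contributing to $m_0$ are elementary abelian or of the form $T^k$ with $k\ge2$. So exactly one of them has order divisible by $p$, and it has order $p$.

By the Jordan–Hölder theorem, the factor $A/B$ chosen in Lemma 2 has order $p$. Its automorphism group is abelian, so $G'$ centralises it and the lemma applies.

In case (a), $|G':B|=p$, so $\mathbb Z[\omega]$ has an ideal of index $p$. Hence $p$ is split. Moreover $G/B$ is nonabelian, so $x$ and $y$ both have nontrivial images in it. Thus $6$ divides $|G/B|=p|G:G'|$, and $|G:G'|=6$.

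In case (b), $p$ divides $|D/A|$. Since $p^2\nmid m_0$, the factor $D/A$ is simple, and so is $G$-isomorphic to some $T_i$. Assign $p$ to one such index $i$.

Let $e_i$ be the product of the primes assigned to $i$, and put $m=m_0/\prod e_i$. Then $e_i$ divides $|\operatorname{Mult}(T_i)|$. Any prime $p\ne3$ exactly dividing $m$ falls under case (a), so $m$ has the stated properties.

It remains to check that $e_i|T_i|\in\mathcal Q$. The group induced by $G$ on $T_i$ lies between $T_i$ and $\operatorname{Aut}T_i$. It is a nonabelian quotient of $\Gamma$, so its order is divisible by $3$. Since $3\nmid|\mathrm{Sz}(2^f)|$ and $|\operatorname{Out}\mathrm{Sz}(2^f)|=f$, the group $T_i$ is not excluded.

If $T_i=\mathrm{Sz}(8)$, then $G$ induces an outer automorphism of order $3$. This permutes the three involutions of $\operatorname{Mult}(T_i)\cong C_2^2$ transitively, so it does not lift to any double cover. In case (b), however, every automorphism of $D/A$ induced by $G$ lifts to $D/B$. Hence $e_i=1$. ∎

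**Proof of Theorem A.** Lemma 1 gives $\mathcal P\subseteq\mathcal S$. Conversely, let $n\in\mathcal S$ be odd and let $G$ be a quotient of $\Gamma$ of order $6n$. A group of twice odd order has a subgroup of index $2$. So $G$ is soluble by the odd order theorem, and $|G'|\in\{n,3n\}$. Proposition 3, with $r=0$, gives $|G'|\in\mathcal P$. Hence $n\in\mathcal P$. The formula now follows because $M(g)\in\{4(g-1),6(g-1)\}$. ∎

## 4. Realising every element of $\mathcal R$

Proposition 3 gives $\mathcal D\subseteq\mathcal R$. In this section we prove the reverse inclusion, and hence Theorem B(1).

We use the following known results. They are due to Miller [Mi] for alternating groups, Woldar [W] for sporadic groups and Lübeck–Malle [LM] for exceptional groups. The classical cases were completed by Pellegrini and Tamburini Bellani [P, PT].

**Generation theorem.** *Let $T$ be a simple group, other than a Suzuki group or $\mathrm P\Omega_{2k}^\pm(q)$ with $k\ge5$. Then $T$ is a quotient of $\Gamma$ unless it is one of*

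* *(i) $A_6$, $A_7$, $A_8$, $\mathrm{PSL}_3(4)$, $\mathrm{PSU}_3(3)$, $\mathrm{PSU}_3(5)$, $\mathrm{PSU}_4(2)$, $\mathrm{PSU}_4(3)$, $\mathrm P\Omega_8^+(2)$, $\mathrm P\Omega_8^+(3)$;*
* *(ii) $M_{11}$, $M_{22}$, $M_{23}$, $\mathrm{McL}$, $\mathrm{PSU}_5(2)$;*
* *(iii) $\mathrm{PSp}_4(q)$ with $q=2^f$ or $3^f$ and $f\ge2$.*

We will see that the orders of these exceptions are realised by other groups. The Suzuki groups need a separate argument.

**Lemma 4.** *Let $T=\mathrm{Sz}(q)$ with $q=r^3$, and let $\varphi$ be a field automorphism of order $3$. Then $T\langle\varphi\rangle$ is a quotient of $\Gamma$.*

*Proof.* We use these facts from [Su].

* $T$ has $(q^2+1)(q-1)$ involutions. Distinct Sylow $2$-subgroups intersect trivially, and each contains $q-1$ involutions.
* $T$ has one conjugacy class of cyclic subgroups $U$ of each of the orders $q-1$ and $q\pm\sqrt{2q}+1$. Each $U$ is the centraliser of any of its nontrivial elements. Its normaliser is a Frobenius group with kernel $U$ and cyclic complement of order $2$ or $4$, and so contains $|U|$ involutions.
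* A proper subgroup of $T$ normalises a Sylow $2$-subgroup, or normalises some $U$, or is conjugate to a subfield subgroup $\mathrm{Sz}(q_0)$ with $8\le q_0\le r$.

Call an involution $t\in T$ *bad* if the $\varphi$-invariant group $H=\langle t,t^\varphi,t^{\varphi^2}\rangle$ is proper. It suffices to find an involution that is not bad.

If $H$ normalises a Sylow $2$-subgroup, then $H$ is a $2$-group, since it is generated by involutions. If $H$ is a $2$-group, the unique Sylow $2$-subgroup containing it is $\varphi$-invariant. If $H\le N_T(U)$ is not a $2$-group, then $U=C_T(O_{2'}(H))$ is $\varphi$-invariant. So every bad involution lies in a $\varphi$-invariant subgroup which is a Sylow $2$-subgroup, a group $N_T(U)$, or a conjugate of a subfield subgroup.

Let $C=C_T(\varphi)=\mathrm{Sz}(r)$, so that $|C|=r^2(r^2+1)(r-1)<r^5$. As $3\nmid|T|$, Glauberman's lemma shows that $\varphi$-invariant subgroups which are conjugate in $T$ are conjugate under $C$.

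The Sylow $2$-subgroup containing an involution of $C$ is $\varphi$-invariant. A $\varphi$-invariant $N_T(U)$ also meets $C$ nontrivially, by coprime action, because $\varphi$ acts trivially on $N_T(U)/U$. So each of these four conjugacy classes has at most $|C|/2$ invariant members. Together they contain at most
$$\tfrac12|C|\bigl((q-1)+(q-1)+2(q+1)\bigr)=2q|C|$$
involutions.

If $r=2$, there are no subfield subgroups to consider, and $2q|C|=320<455=(q^2+1)(q-1)$.

If $r\ge8$, the invariant subfield subgroups contain at most $|C|\sum q_0^3<2q|C|$ involutions. The number of bad involutions is then less than $4r^8\le q^3/2<(q^2+1)(q-1)$. ∎

Call a simple group *good* if it is a quotient of $\Gamma$, or is a non-excluded group of type $\mathrm{Sz}(q)$ or $\mathrm P\Omega_{2k}^\pm(q)$ with $k\ge5$.

For any simple group $T$, let $E(T)$ be the set of products of distinct inert primes dividing $|\operatorname{Mult}(T)|$, including $1$. As an exception, put $E(\mathrm{Sz}(8))=\{1\}$. Every $e$ allowed in the definition of $\mathcal Q$ lies in $E(T)\mathcal P$. So $\mathcal R$ is generated by $\mathcal P$ and the numbers $d|T|$ with $T$ not excluded and $d\in E(T)$.

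**Lemma 5.** *If $T$ is good and $d\in E(T)$, there is $N\trianglelefteq\Gamma$ with $N\le F$ such that $F/N$ is a perfect central extension of $T$ of order $d|T|$.*

*Proof.* We first find a quotient $A$ of $\Gamma$ with $A'=T\le A\le\operatorname{Aut}T$, such that $y$ acts trivially on $\operatorname{Mult}(T)$ unless $T=\mathrm{Sz}(8)$.

* If $T$ is a quotient of $\Gamma$, take $A=T$.
* For Suzuki groups use Lemma 4. The multiplier is trivial when $q>8$.
* For $T=\mathrm P\Omega^\pm_{2k}(q)$ with $k\ge5$, take any quotient $A$ of $\Gamma$ between $T$ and $\operatorname{Aut}T$. Here $\operatorname{Out}T$ is the direct product of a $2$-group and a cyclic group of field automorphisms of odd order. The latter acts trivially on $\operatorname{Mult}(T)$, which has order dividing $4$. A finite nilpotent quotient of $\Gamma$ is abelian, so $A'=T$.

Put $K=F\cap\ker(\Gamma\to A)$, so that $F/K\cong T$. Since $F$ is free and $T$ is perfect, Hopf's formula gives an exact sequence of $\Gamma/F$-modules
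$$0\to\operatorname{Mult}(T)\to K/[K,F]\to F/F'\to0.$$

Let $\ell$ be a prime dividing $d$. The sequence remains exact modulo $\ell$, because $F/F'$ is free abelian. So $y$ has a nonzero fixed space on $V=K/[K,F]K^\ell$. As $\ell\neq3$, this fixed space is a direct summand of the $\mathbb F_\ell[C_6]$-module $V$. The action on it factors through $C_2$, so it has a quotient module of order $\ell$. Thus $K$ has a subgroup $K_\ell$ of index $\ell$ which contains $[K,F]$ and is normal in $\Gamma$.

Let $N=\bigcap_{\ell\mid d}K_\ell$, with $N=K$ if $d=1$. Then $F/N$ is a central extension of $T$ by a group of order $d$. The order of its abelianisation divides $d$ and is the index of an ideal of $\mathbb Z[\omega]$. It is therefore $1$. ∎

**Proof of Theorem B(1).** Let $\mathcal R_0$ be the monoid generated by $\mathcal P$ and the numbers $d|T|$ with $T$ good and $d\in E(T)$.

*Step 1: $\mathcal R_0\subseteq\mathcal D$.* A product of two or more numbers $d|T|$ with the same $T$ is powerful, because every prime dividing $d$ divides $|T|$. So each element of $\mathcal R_0$ has the form $m\prod d_i|T_i|$, with $m\in\mathcal P$ and the $T_i$ good and pairwise nonisomorphic.

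Take $N_i$ from Lemma 5 and put $Q_i=F/N_i$. The map $F\to\prod T_i$ is onto, since the $T_i$ are pairwise nonisomorphic. So the image of $F$ in the perfect group $\prod Q_i$ supplements the centre, and is therefore the whole group. Hence
$$\prod d_i|T_i|=\Bigl|F:\bigcap N_i\Bigr|\in\mathcal D.$$
Lemma 1 supplies the factor $m$.

*Step 2: $\mathcal R_0=\mathcal R$.* We must show that $d|T|\in\mathcal R_0$ for $T$ in (i)–(iii) and $d\in E(T)$. Since $A_5$ is good, $\mathcal R_0$ contains the monoid
$$\begin{aligned}\mathcal R_1&=\mathcal P\cup60\mathcal P\cup120\mathcal P\\&=\mathcal P\cup\{n: 12\mid n,\text{ and no inert prime other than $5$ exactly divides }n\}.\end{aligned}\tag{1}$$

In case (i), $|T|$ is divisible by $12$ and has no inert prime factor greater than $5$. So $d|T|\in\mathcal R_1$.

In case (ii), $E(T)=\{1\}$, except that $E(M_{22})=\{1,2\}$. The groups $\mathrm{PSL}_2(11)$ and $\mathrm{PSL}_2(23)$ are good, of orders $660$ and $6072$. We have
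$$|M_{11}|=660\cdot12,\qquad d|M_{22}|=660\cdot(2^5\cdot21d),\qquad |M_{23}|=60\cdot6072\cdot28,$$
$$|\mathrm{McL}|=660\cdot(2^5\cdot3^5\cdot5^2\cdot7),\qquad|\mathrm{PSU}_5(2)|=660\cdot12^4.$$
In each product the last factor lies in $\mathcal P$.

In case (iii), $d|T|$ is one of
$$|\mathrm{PSp}_4(q)|=q\,|\mathrm{SL}_2(q)|\,|\mathrm{PSL}_2(q^2)|,\qquad|\mathrm{Sp}_4(q)|=q\,|\mathrm{SL}_2(q)|\,|\mathrm{SL}_2(q^2)|.$$
Here $q\in\mathcal P$. The groups $\mathrm{PSL}_2(q)$ and $\mathrm{PSL}_2(q^2)$ are good, except for $\mathrm{PSL}_2(9)\cong A_6$, which was treated in (i). ∎

## 5. The exceptional genera

**Lemma 6.** *$\mathcal B(X)\ll\sqrt X$.*

*Proof.* A simple group of Lie type of order at most $X$ has field size $O(X^{1/3})$, rank $O(\log X)$, and multiplier of order $O(\log X)$. There are boundedly many types of each rank. The other simple groups contribute $O(\log X)$ elements of $\mathcal Q$ up to $X$. So $\mathcal Q(X)\ll X^{1/3}(\log X)^2$, and $\sum_{k\in\mathcal Q}k^{-1/2}$ converges.

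It follows that $\sum s^{-1/2}$ converges, where $s$ runs over the monoid generated by $3$ and $\mathcal Q$. There are $O(\sqrt Y)$ powerful numbers up to $Y$. Hence $\mathcal B(X)\ll\sum_s\sqrt{X/s}\ll\sqrt X$. ∎

**Proof of Theorem B(2).** We have $\mathcal R=\mathcal D\subseteq\mathcal S$. Let $n\in\mathcal S\setminus\mathcal R$, and let $G$ be a quotient of $\Gamma$ of order $6n$. By Theorem A, $n$ is even. As $|G'|\in\mathcal R$, we have $|G'|\ne n$, so $|G:G'|\neq6$. Therefore $|G'|\in\{2n,3n,6n\}$, and $|G'|\in\mathcal B$ by Proposition 3. Lemma 6 gives the count. ∎

**Proof of Theorem B(3).** By the prime number theorem for progressions, it suffices to show that $40p^2\in\mathcal S\setminus\mathcal R$ for every prime $p\equiv1\pmod{20}$.

Every simple group has order divisible by $3$ or by $64$, so no element of $\mathcal Q$ divides $40p^2$. Also $40p^2\notin\mathcal P$. Thus $40p^2\notin\mathcal R$.

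The group $\mathrm{SL}_2(p)$ contains an irreducible subgroup $\mathrm{SL}_2(5)=\langle s,t\rangle$, with $s^2=-1$ and $t$ of order $3$. Choose $i\in\mathbb F_p$ with $i^2=-1$. The group $\langle is,t\rangle$ has derived subgroup $\mathrm{SL}_2(5)$. So it equals $\langle i\rangle\mathrm{SL}_2(5)$, of order $240$.

Choose a $(-1)$-eigenvector $w$ of the involution $is$. The affine maps
$$z\mapsto isz+w,\qquad z\mapsto tz$$
of $\mathbb F_p^2$ have orders $2$ and $3$. Let $G$ be the group they generate. The second map fixes only $0$, which the first map moves, so $G$ has no fixed point. By averaging, $p$ divides $|G|$. So $G$ contains a nontrivial translation, and by irreducibility it contains all translations. Hence $|G|=240p^2$. ∎

## 6. Proof of Theorem C

Write $Z_{\mathcal A}(s)=\sum_{n\in\mathcal A}n^{-s}$. Let $\mathcal L$ be the set of positive integers all of whose prime factors are split. Then $\mathcal R=\mathcal B\mathcal L$, and
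$$Z_{\mathcal L}(s)^2=\zeta(s)L(s,\chi_{-3})(1-3^{-s})\prod_{\ell\text{ inert}}(1-\ell^{-2s}).$$
Since $L(1,\chi_{-3})=\pi/(3\sqrt3)$, the Landau–Selberg–Delange theorem [T, Chapter II.5] gives
$$\mathcal L(X)=\frac X{\sqrt{\log X}}\Bigl(\sum_{i=0}^J\frac{a_i}{(\log X)^i}+O_J\bigl((\log X)^{-J-1}\bigr)\Bigr),\qquad a_0^2=\frac2{9\sqrt3}\prod_{\ell\text{ inert}}(1-\ell^{-2}).\tag2$$

### 6.1 The asymptotic expansion

The indicator function of $\mathcal R$ is not multiplicative, so we compare it with that of $\mathcal L$. Using Dirichlet convolution, put $h=1_{\mathcal R}*(\mu1_{\mathcal L})$. Then $1_{\mathcal R}=h*1_{\mathcal L}$.

**Lemma 7.** *For every integer $k\ge0$, the series $\sum_n|h(n)|(\log n)^k/n$ converges.*

*Proof.* Put
$$\mathcal A_j=\{bu:b\in\mathcal B,\ b\le2^j,\ u\in\mathcal L\},$$
so that $\mathcal A_0=\mathcal L$. For $j\ge1$ let $\mathcal E_j=\mathcal A_j\setminus\mathcal A_{j-1}$ and $h_j=1_{\mathcal E_j}*(\mu1_{\mathcal L})$. Then $h=1_{\{1\}}+\sum_{j\ge1}h_j$.

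Fix $j$ and write $n=n_1n_2$, where the prime factors of $n_1$ are at most $2^j$ and those of $n_2$ exceed $2^j$. For $i\le j$, we have $n\in\mathcal A_i$ if and only if $n_1\in\mathcal A_i$ and $n_2\in\mathcal L$. Let $\mathcal E_j^*$ consist of the elements of $\mathcal E_j$ with no prime factor above $2^j$. The Euler factors at larger primes then cancel, giving
$$\sum_nh_j(n)n^{-s}=Z_{\mathcal E_j^*}(s)\prod_{p\le2^j,\ p\text{ split}}(1-p^{-s}).$$

Each element of $\mathcal E_j^*$ is a multiple of some $b\in\mathcal B$ with $2^{j-1}<b\le2^j$. Take $\sigma=1-1/(4j)$. Then
$$\sum_n|h_j(n)|n^{-\sigma}\le\Bigl(\sum_{b\in\mathcal B,\ 2^{j-1}<b\le2^j}b^{-\sigma}\Bigr)\prod_{p\le2^j}(1-p^{-\sigma})^{-2}\ll2^{-j/2}j^2 .$$
For the sum we used Lemma 6 and $b^{-\sigma}\le2^{1/4}/b$. For the product we used Mertens' estimates and $p^{-\sigma}=p^{-1}(1+O(j^{-1}\log p))$.

Finally, $(\log n)^k\le k!\,(4j)^kn^{1/(4j)}$. So the series in the lemma is $\ll_k1+\sum_jj^{k+2}2^{-j/2}<\infty$. ∎

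Now
$$\mathcal R(X)=\sum_{n\le X}h(n)\,\mathcal L(X/n).$$
By Lemma 7, the terms with $n>\sqrt X$ contribute $O_k(X/(\log X)^k)$ for every $k$. For $n\le\sqrt X$, insert (2) and expand each power of $\log X-\log n$ by Taylor's theorem in $\log n/\log X\in[0,\frac12]$. Lemma 7 bounds the remainders and allows the resulting sums to be extended over all $n$.

This gives an expansion of the required form for $\mathcal R(X)$, with
$$c_0=a_0\sum_n\frac{h(n)}n=a_0\lim_{s\to1^+}\frac{Z_{\mathcal R}(s)}{Z_{\mathcal L}(s)}.\tag3$$
By Theorem B(2), the number of $g\le X$ with $M(g)=6(g-1)$ is $\mathcal R(X)+O(\sqrt X)$. So it has the same expansion.

The Dirichlet series
$$\frac{Z_{\mathcal P}(s)}{Z_{\mathcal L}(s)}=\frac1{1-3^{-s}}\prod_{\ell\text{ inert}}\frac{1+\ell^{-3s}}{1-\ell^{-2s}}$$
converges absolutely for $s>1/2$, and its value at $1$ is $\kappa/a_0$. Restricting to odd elements of $\mathcal P$ removes the factor at $2$, whose value at $1$ is $3/2$. The same convolution argument, together with Theorem A, proves part (2).

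### 6.2 The leading constant

By (1), the set $\mathcal R_1\setminus\mathcal P$ is defined by the conditions $v_2\ge2$, $v_3\ge1$, $v_5=1$, and $v_\ell\ne1$ for every inert $\ell>5$. Comparing the Euler factors at $2,3,5$ gives
$$\lim_{s\to1^+}\frac{Z_{\mathcal R_1}(s)}{Z_{\mathcal P}(s)}=1+\frac13\cdot\frac13\cdot\frac4{21}=\frac{193}{189}.$$
So (3) gives $c_0\ge\frac{193}{189}\kappa>0.74$.

For the upper bound, discard the simple groups whose order is divisible by $12$ and has no inert prime factor above $5$. For these groups, every $d|T|$ with $d\in E(T)$ lies in $\mathcal R_1$. As in Section 4, every element of $\mathcal R$ is an element of $\mathcal R_1$ times a product of numbers $d|T|$ belonging to distinct remaining groups. Therefore
$$c_0\le\tfrac{193}{189}\,\kappa\, e^W,\qquad W=\sum_{T\text{ remaining}}w(T),\qquad w(T)=\sum_{d\in E(T)}\frac1{d|T|}.$$
There are $56$ simple groups of order below $10^6$ [At], and each has $w(T)\le3/(2|T|)$. We bound $W$ in four parts.

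* Of the $16$ groups of order below $10^4$, only those of orders $660$, $2448$, $4080$, $6072$, $7920$ remain. They contribute less than $0.0037$.
* The other $40$ have order at least $12180$. They contribute less than $0.005$.
* Above order $10^6$, the groups $\mathrm{PSL}_2(q)$ contribute at most $\sum_{q>100}3/(q^3-q)<0.00015$. The alternating groups, sporadic groups and Tits group contribute less than $0.00005$.
* The rest are groups of Lie type over $\mathbb F_q$ whose ambient algebraic group has rank $\rho\ge2$. There are at most nine types for each $\rho$, and $|T|\ge q^{2\rho}$. All primes dividing $|\operatorname{Mult}(T)|$ are at most $\rho+1$, so $w(T)\le(\rho+2)/(2|T|)$. Also, $\sum_{q\ge2}\min(10^{-6},q^{-2\rho})$ is at most $\frac43\,10^{3/\rho-6}$ by comparison with an integral, and is at most $2\cdot4^{-\rho}$. So these groups contribute at most
$$6\sum_{\rho=2}^{10}(\rho+2)10^{3/\rho-6}+9\sum_{\rho\ge11}(\rho+2)4^{-\rho}<0.0023.$$

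Thus $W<0.0112$, and $c_0<0.741\,e^{0.0112}<0.75$. This completes part (1).

### 6.3 Genera congruent to 3 modulo 4

Here $n=g-1\equiv2\pmod4$. The kernel $N$ of an epimorphism $\Gamma\to A_4$ is free of rank $3$. So $\Gamma/N'N^m$ has order $12m^3$, and $2m^3\in\mathcal S$. Taking $m$ odd gives the lower bound.

For the upper bound, let $G$ be a quotient of $\Gamma$ with $|G|\equiv4\pmod 8$. No element of $\mathcal R$ is twice an odd number, so $|G:G'|$ is $1$ or $3$. In particular, the image of $x$ lies in $G'$.

The group $G$ has at most one nonabelian composition factor $T$. If there is one, then $T\cong\mathrm{PSL}_2(q)$ with $q\equiv\pm3\pmod8$ by [GW]. Then $|\operatorname{Mult}(T)|=2$, and all other composition factors have odd order.

Let $p\ge5$ divide the order of an abelian chief factor. Choose $A/B$, of order $p^k$, as in Lemma 2. Case (a) of that lemma is impossible, because $G/B$ would be a nonabelian quotient of $\Gamma$ of odd order. Case (b) is impossible because $|\operatorname{Mult}(T)|=2$. So $G'$ does not centralise $A/B$, and the image of $G$ in $\mathrm{GL}_k(p)$ is nonabelian. In this image $x$ is a nonscalar involution of determinant $1$, which forces $k\ge3$.

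If $T$ exists, it is a composition factor of this image, since the image has even order. The nonabelian composition factors of subgroups of $\mathrm{GL}_3(p)$ are among $A_5$, $A_6$, $A_7$, $\mathrm{PSL}_2(7)$, $\mathrm{PSL}_2(p)$ and $\mathrm{PSL}_3(p)$ [B]. So $k\ge4$ if $q\ge11$ and $p\nmid q$.

Call $w$ *$k$-full* if $p^k\mid w$ for every prime $p\mid w$. There are $O_k(Y^{1/k})$ such numbers up to $Y$. We have shown that $|G|$ has one of two forms:

* $t\cdot3^aw$, where $t\in\{4,60\}$ and $w$ is $3$-full;
* $|\mathrm{PSL}_2(q)|\cdot3^ap_0^{\,b}\,w$, where $p_0$ is the prime dividing $q$ and $w$ is $4$-full.

The sums over $a$ and $b$ are uniformly bounded geometric series. So the number of such orders up to $6X$ is
$$\ll X^{1/3}+\sum_{q\ll X^{1/3}}(X/q^3)^{1/4}\ll X^{1/3}.$$
This proves part (3). ∎
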